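\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[Total mean curvature, area, and volume]
{Total mean curvature, area, and volume in Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

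\begin{abstract}
We extend the comparison formula of Ghomi and Spruck for the total first mean curvature to foliations which meet the given hypersurfaces at an angle. This yields a lower bound for the total mean curvature of a convex hypersurface, in a Cartan-Hadamard $n$-manifold with curvature $\leq-1$, in terms of its area and the volume it bounds. It follows that their sharp volume inequality in dimension $3$ holds in all dimensions, and that it remains true after adding $4(n-2)/3$ times the linear isoperimetric deficit. This coefficient is optimal for every $n\geq3$. We also show that the infimum of the ratio of total mean curvature to area is $\pi/2$ for $n=3$, lies strictly between $2.91$ and $3$ for $n=4$, and is $n-1$ for $n\geq 5$. Convexity may be relaxed throughout to nonnegativity of the first Newton operator.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

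The total mean curvature $\M_1(\G)$ of a closed hypersurface $\G$ in a Riemannian $n$-manifold $M$, $n\geq 3$, is the integral of the sum of its principal curvatures. If $\G$ bounds a convex domain $\Omega$ in Euclidean space, then the inequalities of Minkowski and Alexandrov-Fenchel give sharp lower bounds for $\M_1(\G)$ in terms of the area $|\G|$ or the volume $|\Omega|$. In negative curvature there are bounds which are linear in these quantities. In hyperbolic space $\HH^n$, the quermassintegral inequalities of Gallego-Solanes \cite{gallego-solanes} give
\begin{equation}\label{eq:gs}
\M_1(\G)>(n-2)|\G|+(n-1)|\Omega|>(n-1)^2|\Omega|,
\end{equation}
and large balls show that the constant $(n-1)^2$ is sharp. Now let $M$ be a \emph{Cartan-Hadamard manifold}, i.e., complete, simply connected, and nonpositively curved, and suppose that its curvature is at most $-1$ (any other negative bound reduces to this one by scaling). Ghomi and Spruck \cite[Cor. 4.3]{gs-total} used a comparison formula to show that $\M_1(\G)>(n-1)|\Omega|$ for convex $\G\subset M$, and reached the sharp constant $(n-1)^2$ when $n=3$. The later refinements by Ghomi-Spruck \cite{gs-minkowski} and Hong \cite{hong-sharp} rely on the Gauss-Bonnet theorem and are also confined to $n=3$. In $\HH^n$ the sharp inequalities between quermassintegrals are now known for all convex bodies, by Wei-Zhang \cite{wei-zhang}, but for large bodies they improve \eqref{eq:gs} only by terms of lower order.

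Our main result, Theorem \ref{thm:main}, states that in every dimension
\begin{equation}\label{eq:intro}
\M_1(\G)>(n-2)\frac{\alpha}{\sin\alpha}\,|\G|+(n-1)|\Omega|,
\qquad\text{where}\quad \cos\alpha=\frac{(n-1)|\Omega|}{|\G|}.
\end{equation}
Here $0<\alpha<\pi/2$, and $\G\subset M$ need not be convex: it suffices that the sum of any $n-2$ of its principal curvatures be nonnegative. Since $\alpha>\sin\alpha$, this extends \eqref{eq:gs} to variable curvature and strengthens it in $\HH^n$. In particular we obtain
$$
\M_1(\G)>(n-1)^2|\Omega|+\frac{4(n-2)}{3}\big(|\G|-(n-1)|\Omega|\big),
$$
where the constants $(n-1)^2$ and $4(n-2)/3$ are optimal for all $n$ (Corollary \ref{cor:volume}). We also find the best constant $c_n$ in $\M_1(\G)\geq c_n|\G|$ for all $n\neq 4$, which to our knowledge was not known even in $\HH^n$, and show that spheres in $\HH^4$ do not always minimize $\M_1$ among convex hypersurfaces of the same area (Corollary \ref{cor:area}). Further applications are a monotonicity result where the outer hypersurface may be nonconvex (Corollary \ref{cor:monotone}), and a characterization of Euclidean and hyperbolic balls for $n\geq5$ (Corollary \ref{cor:balls}). We do not obtain the nonlinear inequality which compares $\G$ with a sphere of the same area; see the end of Section \ref{sec:applications}.

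The comparison formula in \cite[Thm. 3.1]{gs-total} requires a foliation which has $\G$ as a leaf, and the curvatures of such foliations are hard to control. For $\M_1$ we remove that requirement (Theorem \ref{thm:comparison}), so that concentric spheres may be used for any $\G$. The price is a boundary term which depends on the angle between $\G$ and the leaves, and this term is the source of the factor $\alpha/\sin\alpha$. It comes from a divergence identity on $\G$, which is derived in Section \ref{sec:identities}. The formula and \eqref{eq:intro} are proved in Section \ref{sec:comparison}. Section \ref{sec:applications} contains the corollaries, together with the examples which establish their sharpness.

\section{Divergence Identities}\label{sec:identities}

Let $M$ be a Riemannian manifold of dimension $n\geq3$, with metric $\langle\cdot,\cdot\rangle$ and connection $\nabla$. A \emph{domain} is an open subset of $M$ with compact closure. Let $\G$ be a closed embedded $\C^{1,1}$ hypersurface bounding a domain $\Omega$, and $\nu$ be its outward unit normal. Since $\nu$ is Lipschitz, the shape operator $A(X):=\nabla_X\nu$ exists almost everywhere on $\G$, and all pointwise computations below are made where it exists. We set
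$$
H:=\tr(A),\qquad\qquad \M_1(\G):=\int_\G H.
$$
For a vector field $X$ along $\G$, let $\dv_\G X:=\sum\langle\nabla_{E_i}X,E_i\rangle$, where $E_i$ is an orthonormal basis of the tangent space of $\G$. If $X$ is Lipschitz and tangent to $\G$, then $\int_\G\dv_\G X=0$.

Let $u$ be a smooth function with $\nabla u\neq0$ on an open set containing $\G$, and put
$$
V:=\frac{\nabla u}{|\nabla u|},\qquad\qquad N:=(\dv V)V-\nabla_VV.
$$
Let $\kappa^u=(\kappa^u_1,\dots,\kappa^u_{n-1})$ be the principal curvatures of the level sets of $u$ with respect to $V$, and $\sigma_2(\kappa^u):=\sum_{i<j}\kappa_i^u\kappa_j^u$. The first identity we need is well known; see Reilly \cite{reilly} and \cite[Sec. 2 and 3]{gs-total}.

\begin{lemma}\label{lem:bulk}
$$
\dv N=2\sigma_2(\kappa^u)-\Ric(V).
$$
\end{lemma}
\begin{proof}
By the Leibniz rule and the Ricci identity,
\begin{align*}
\dv\big((\dv V)V\big)&=V(\dv V)+(\dv V)^2,\\
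\dv(\nabla_VV)&=V(\dv V)+\tr\big((\nabla V)^2\big)+\Ric(V).
\end{align*}
The operator $\nabla V$ takes values in $V^\perp$, where it restricts to the shape operator of the level set. So its eigenvalues are $\kappa_i^u$ and $0$, and $(\dv V)^2-\tr((\nabla V)^2)=2\sigma_2(\kappa^u)$.
\end{proof}

Next we compare the flux $\langle N,\nu\rangle$ with $H$. At a point $p\in\G$, let $\theta\in[0,\pi]$ be the angle between $V$ and $\nu$, and set
$$
t:=\cos\theta=\langle V,\nu\rangle,\qquad\qquad V^\top:=V-t\nu=\sin\theta\, e,
$$
where $e\in T_p\G$ is a unit vector, chosen arbitrarily if $\sin\theta=0$. Let $\Pi$ be the orthogonal complement of $e$ in $T_p\G$. Then $\Pi$ is tangent both to $\G$ and to the level set of $u$ through $p$. For an orthonormal basis $E_1,\dots,E_{n-2}$ of $\Pi$, we define the \emph{partial mean curvatures}
$$
H_\Pi:=\sum_{i=1}^{n-2}\langle A(E_i),E_i\rangle,\qquad\qquad
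H^u_\Pi:=\sum_{i=1}^{n-2}\langle \nabla_{E_i}V,E_i\rangle.
$$
We will compute the divergence of the vector field $\theta e=w(t)V^\top$, where
$$
w(t):=\frac{\theta}{\sin\theta}=\int_0^\infty\frac{ds}{s^2+2ts+1}.
$$
The integral shows that $w$ is smooth, decreasing, and strictly convex on $(-1,1]$, with
\begin{equation}\label{eq:values}
w(0)=\frac\pi2,\qquad w'(0)=-1,\qquad w(1)=1,\qquad w'(1)=-\frac13.
\end{equation}
Differentiating $w(\cos\theta)\sin\theta=\theta$ gives
\begin{equation}\label{eq:ode}
tw-(1-t^2)w'=1.
\end{equation}
In particular,
\begin{equation}\label{eq:signs}
w-t\geq0,\qquad\text{and}\qquad 1-tw\geq0.
\end{equation}

\begin{lemma}\label{lem:boundary}
At almost every point of $\G$ where $\theta<\pi$,
$$
H+\dv_\G\big(w(t)V^\top\big)=\langle N,\nu\rangle+\big(w(t)-t\big)H^u_\Pi+\big(1-tw(t)\big)H_\Pi.
$$
\end{lemma}
\begin{proof}
Let $\eta:=\cos\theta\,e-\sin\theta\,\nu$. Then $E_1,\dots,E_{n-2},\eta,V$ is an orthonormal basis of $T_pM$, and
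$$
e=\sin\theta\,V+\cos\theta\,\eta,\qquad\qquad \nu=\cos\theta\,V-\sin\theta\,\eta.
$$
Set $q:=\langle\nabla_eV,\eta\rangle$ and $h:=\langle A(e),e\rangle$, so that $H=H_\Pi+h$. Since $\nabla_eV$ is orthogonal to $V$, we have $\langle\nabla_eV,e\rangle=tq$ and $\langle\nabla_eV,\nu\rangle=-q\sin\theta$. Hence
\begin{align*}
\dv_\G V^\top&=\dv_\G V-tH=H^u_\Pi-tH_\Pi+t(q-h),\\
V^\top(t)&=\sin\theta\,\big(\langle\nabla_eV,\nu\rangle+\langle V,A(e)\rangle\big)=-(1-t^2)(q-h).
\end{align*}
So, by \eqref{eq:ode},
\begin{align*}
\dv_\G(wV^\top)&=wH^u_\Pi-twH_\Pi+\big(tw-(1-t^2)w'\big)(q-h)\\
&=wH^u_\Pi-twH_\Pi+q-h.
\end{align*}
Adding $H$ cancels $h$, and leaves $wH^u_\Pi+(1-tw)H_\Pi+q$. On the other hand,
$$
\langle N,\nu\rangle=t\big(H^u_\Pi+\langle\nabla_\eta V,\eta\rangle\big)+\sin\theta\,\langle\nabla_VV,\eta\rangle=tH^u_\Pi+q.
$$
Eliminating $q$ gives the stated identity.
\end{proof}

The vector $\theta e$ is the initial velocity of the great circle arc from $\nu$ to $V$. So Lemma \ref{lem:boundary} may be viewed as a transgression formula in the sense of Chern \cite{chern}. Comparisons between the total mean curvature and the flux of a field such as $N$ also occur in Euclidean space, in the optimal transport arguments of Chang-Wang \cite{chang-wang} and Qiu \cite{qiu}.

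\section{The Comparison Formula}\label{sec:comparison}

If $\theta<\pi$ on $\G$, we define
$$
\B_u(\G):=\int_\G\left(\Big(\frac{\theta}{\sin\theta}-\cos\theta\Big)H^u_\Pi+\big(1-\theta\cot\theta\big)H_\Pi\right).
$$
Both coefficients vanish at $\theta=0$. So the choice of $\Pi$ at such points is irrelevant, and $\B_u(\G)=0$ when $V=\nu$ along $\G$. Thus the following formula reduces to the case $r=1$ of \cite[Thm. 3.1]{gs-total} when $\G$ and $\g$ are level sets of $u$.

\begin{theorem}\label{thm:comparison}
Let $\Omega$ and $D$ be domains in a Riemannian $n$-manifold, with $\C^{1,1}$ boundaries $\G$ and $\g$, such that $\cl(D)\subset\Omega$. The domain $D$ may be empty. Let $u$ be a smooth function with $\nabla u\neq0$ on a neighborhood of $\cl(\Omega\setminus D)$. Suppose that $V$ is nowhere opposite to the outward normal of $\Omega$ on $\G$, or that of $D$ on $\g$. Then
$$
\M_1(\G)-\M_1(\g)=\int_{\Omega\setminus D}\big(2\sigma_2(\kappa^u)-\Ric(V)\big)+\B_u(\G)-\B_u(\g).
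$$
\end{theorem}
\begin{proof}
Since $\theta<\pi$, the field $w(t)V^\top$ is Lipschitz. So integrating Lemma \ref{lem:boundary} gives
$$
\M_1(\G)=\int_\G\langle N,\nu\rangle+\B_u(\G),
$$
and likewise for $\g$. Now subtract, and apply the divergence theorem together with Lemma \ref{lem:bulk}.
\end{proof}

We say that $\G$ is \emph{admissible} if its first Newton operator $H\,\mathrm{Id}-A$ is positive semidefinite almost everywhere, or equivalently the sum of any $n-2$ of its principal curvatures is nonnegative. Then
$$
H_\Pi=H-\langle A(e),e\rangle\geq0,\qquad\text{and}\qquad (n-2)H=\tr(H\,\mathrm{Id}-A)\geq0.
$$
Convex hypersurfaces are admissible. More generally, so are those whose principal curvatures $\kappa$ satisfy $H\geq0$ and $\sigma_2(\kappa)\geq0$, since then $H^2=|A|^2+2\sigma_2(\kappa)\geq\kappa_i^2$.

If $\G$ is admissible and the level sets of $u$ are convex, then $\B_u(\G)\geq0$ by \eqref{eq:signs}. The next observation is a quantitative form of this fact, in which a truncation removes the assumption that $\theta<\pi$.

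\begin{proposition}\label{prop:truncated}
Let $\G$ be admissible, and $u$ be a smooth function near $\G$ with $|\nabla u|=1$. Suppose that $\kappa^u_i\geq k$ on $\G$ for all $i$, where $k\geq0$ is a continuous function. For $-1<c\leq0$ set $t_c:=\max\{t,c\}$. Then
$$
\M_1(\G)\geq\int_\G\Big(t_c\,\Delta u+(n-2)\big(w(t_c)-t_c\big)k\Big).
$$
\end{proposition}
\begin{proof}
Since $|\nabla u|=1$, we have $\nabla_VV=0$ and $N=(\Delta u)V$. Furthermore $\nabla V=\nabla^2u$ is positive semidefinite along $\G$, and $\Pi\subset V^\perp\cap T_p\G$. So
\begin{equation}\label{eq:traces}
(n-2)k\leq H^u_\Pi\leq\dv_\G V\leq\Delta u.
\end{equation}
The field $X:=w(t_c)V^\top$ is Lipschitz. We claim that, almost everywhere on $\G$,
\begin{equation}\label{eq:pointwise}
H+\dv_\G X\geq t_c\,\Delta u+\big(w(t_c)-t_c\big)H^u_\Pi.
\end{equation}
On the open set where $t>c$, this follows from Lemma \ref{lem:boundary}, since $(1-tw)H_\Pi\geq0$. On the set where $t\leq c$, the Lipschitz function $w(t_c)$ is constant, so its gradient vanishes almost everywhere there. Using $t\leq c\leq 0$, $H\geq0$, and \eqref{eq:traces}, we obtain on that set
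\begin{align*}
H+\dv_\G X&=\big(1-tw(c)\big)H+w(c)\dv_\G V\\
&\geq w(c)H^u_\Pi\;\geq\; c\,\Delta u+\big(w(c)-c\big)H^u_\Pi.
\end{align*}
This proves \eqref{eq:pointwise}. By \eqref{eq:signs} and \eqref{eq:traces} we may replace $H^u_\Pi$ in \eqref{eq:pointwise} by $(n-2)k$. Integrating over $\G$ finishes the argument.
\end{proof}

Now we apply this estimate to the distance from a point. Set
$$
\Psi(t):=(n-2)w(t)+t.
$$
The following result is \eqref{eq:intro}, with $\tau=\cos\alpha$. The assertion that $\tau<1$ is Yau's linear isoperimetric inequality \cite{yau}.

\begin{theorem}\label{thm:main}
Let $M$ be a Cartan-Hadamard $n$-manifold, $n\geq3$, with curvature $\leq-1$, and $\G\subset M$ be an admissible hypersurface bounding a domain $\Omega$. Set $\tau:=(n-1)|\Omega|/|\G|$. Then $0<\tau<1$, and
$$
\M_1(\G)>\Psi(\tau)\,|\G|.
$$
\end{theorem}
\begin{proof}
Let $u$ be the distance from a point outside $\cl(\Omega)$. Then $u$ is smooth near $\cl(\Omega)$, $|\nabla u|=1$, and $\kappa^u_i\geq\coth u>1$ by the Hessian comparison theorem \cite{karcher}. Hence
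\begin{equation}\label{eq:I}
|\G|\geq I:=\int_\G t=\int_\Omega\Delta u>(n-1)|\Omega|=\tau|\G|,
\end{equation}
which shows that $\tau<1$. Summing the inequalities $\kappa_i^u\kappa_j^u>\kappa_i^u+\kappa_j^u-1$ over $i\neq j$, and using $\Ric(V)\leq-(n-1)$, we find
$$
2\sigma_2(\kappa^u)-\Ric(V)>2(n-2)\Delta u-(n-1)(n-3).
$$
So Lemma \ref{lem:bulk} yields
\begin{equation}\label{eq:flux}
\int_\G t\,\Delta u=\int_\Omega\dv N>2(n-2)I-(n-3)\tau|\G|.
\end{equation}
Next we use Proposition \ref{prop:truncated} with $k=1$. By convexity, $w(t_c)\geq w(\tau)+w'(\tau)(t_c-\tau)$. Since $t_c\to t$ uniformly as $c\to-1$, it follows that
$$
\M_1(\G)\geq\int_\G t\,\Delta u+(n-2)\Big(w(\tau)|\G|+w'(\tau)\big(I-\tau|\G|\big)-I\Big).
$$
Together with \eqref{eq:flux}, this gives
$$
\M_1(\G)>\Psi(\tau)|\G|+(n-2)\big(1+w'(\tau)\big)\big(I-\tau|\G|\big).
$$
The last term is nonnegative by \eqref{eq:I}, because $w'(\tau)\geq w'(0)=-1$.
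\end{proof}

\section{Applications}\label{sec:applications}

From now on $M$ is a Cartan-Hadamard manifold. A \emph{convex hypersurface} in $M$ is the boundary of a compact geodesically convex set with nonempty interior. We begin with monotonicity of $\M_1$, which was established in \cite[Cor. 4.1]{gs-total} when both hypersurfaces are convex. Here no foliation between the two is needed.

\begin{corollary}\label{cor:monotone}
Suppose that $M$ has curvature $\leq a\leq0$. Let $\G$ be an admissible hypersurface and $\g$ be a smooth convex hypersurface in $M$, bounding domains $\Omega$ and $D$ with $\cl(D)\subset\Omega$. Then
$$
\M_1(\G)\geq\M_1(\g)-(n-1)a\,|\Omega\setminus D|.
$$
\end{corollary}
\begin{proof}
Let $u$ be the signed distance from $\g$, positive outside $D$. Then $u$ is smooth near $M\setminus D$, and it is convex on $M\setminus D$ \cite[Cor. II.2.5]{bridson-haefliger}. Apply Proposition \ref{prop:truncated} with $k=0$, and let $c\to-1$. Since $\Delta u$ is the mean curvature of $\g$ along $\g$, Lemma \ref{lem:bulk} gives
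$$
\M_1(\G)\geq\int_\G t\,\Delta u=\M_1(\g)+\int_{\Omega\setminus D}\big(2\sigma_2(\kappa^u)-\Ric(V)\big).
$$
The last integrand is at least $-(n-1)a$.
\end{proof}

Next we examine the sharpness of Theorem \ref{thm:main}. The function $\Psi$ is strictly convex, and by \eqref{eq:values},
\begin{equation}\label{eq:Psi}
\Psi(0)=\frac{(n-2)\pi}{2},\quad \Psi'(0)=3-n,\quad \Psi(1)=n-1,\quad \Psi'(1)=\frac{5-n}{3}.
\end{equation}
Large spheres in $\HH^n$ show that $\Psi(1)$ is the correct value at $\tau=1$. The next lemma does the same for the value $\Psi(0)$ and the slope $\Psi'(1)$. Its first part is the double disk, which Naveira and Solanes used in $\HH^3$; see \cite[Note 1.3]{gs-minkowski}, and see Hong \cite{hong-santalo} for other examples in $\HH^3$. The second part uses large balls with many small flat faces.

\begin{lemma}\label{lem:examples}
For each of the following conditions there is a sequence of $\C^{1,1}$ convex hypersurfaces $\G_j\subset\HH^n$, bounding domains $\Omega_j$, which satisfies it:
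\begin{align*}
\textup{(i)}\quad&\frac{|\Omega_j|}{|\G_j|}\to0\quad\text{and}\quad\frac{\M_1(\G_j)}{|\G_j|}\to\frac{(n-2)\pi}2;\\
\textup{(ii)}\quad&\frac{\M_1(\G_j)-(n-1)|\G_j|}{|\G_j|-(n-1)|\Omega_j|}\to\frac{n-5}{3}.
\end{align*}
\end{lemma}
\begin{proof}
Let $K\subset\HH^n$ be a compact convex set whose boundary consists of smooth faces, meeting in pairs at a constant exterior angle $\beta$ along a smooth closed $(n-2)$-manifold $E$. The boundary of the $\epsilon$-neighborhood of $K$ is a $\C^{1,1}$ convex hypersurface. It consists of pieces parallel to the faces, and a sector of the tube around $E$. That sector has area $\epsilon\beta|E|+O(\epsilon^2)$ and mean curvature $1/\epsilon+O(1)$. So, as $\epsilon\to0$, the area and the enclosed volume converge to those of $K$, while the total mean curvature converges to
$$
\M_1(\partial K):=\int_{\partial K\setminus E}H+\beta|E|.
$$
Thus it is enough to find sets $K$ of this type with the stated properties.

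For (i), let $K$ be a ball $F$ of radius $R$ in a totally geodesic hyperplane. Here $\beta=\pi$, and the face $F$ is counted twice. So $|K|=0$, and $\M_1(\partial K)/|\partial K|=\pi|\partial F|/(2|F|)$, which tends to $(n-2)\pi/2$ as $R\to\infty$.

For (ii), fix $0<\beta<\pi/2$, and define $\rho$ by $\sinh\rho=\tan\beta$. Let $u$ be the distance from a point $o$, and $B_R$ be the closed ball of radius $R>\rho$ about $o$. By a \emph{cap} we mean the part of $B_R$ cut off from $o$ by a hyperplane which meets $B_R$ in an $(n-1)$-ball $F$ of radius $\rho$. By the law of cosines, the cap lies within distance $\rho$ of the center of $F$. Choose a maximal set of points in $\partial B_R$ with mutual distances at least $5\rho$, and let $L$ be their number. The caps centered at these points are disjoint, and removing them from $B_R$ leaves a convex set with closure $K$. The balls of radius $5\rho$ about the same points cover $\partial B_R$, and by convexity each contains a portion of $\partial B_R$ of area at most $|\partial B_{5\rho}|$. So $|\partial B_R|=O(L)$ as $R\to\infty$.

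At a point of a flat face $F$ of $K$, at distance $s$ from the center of $F$, hyperbolic trigonometry gives $\sin\theta=\tanh s/\tanh u$. Since $u\geq R-\rho$ on $F$, in the limit as $R\to\infty$ we have $\sin\theta=\tanh s$, i.e., $\tan\theta=\sinh s$, uniformly on $F$. In particular the exterior angle $\beta_R$ along $\partial F$, which is the value of $\theta$ there, converges to $\beta$. With the limiting angle $\theta\in[0,\beta]$ as the radial coordinate, the area element of $F$ becomes
$$
d\mu:=|\Sph^{n-2}|\tan^{n-2}\theta\,\sec\theta\,d\theta.
$$
Furthermore, differentiating $\theta\tan^{n-2}\theta$ shows that
$$
\beta|\partial F|=|\Sph^{n-2}|\,\beta\tan^{n-2}\beta=\int_0^\beta\Psi(\cos\theta)\,d\mu.
$$
On the spherical part of $\partial K$ we have $H=(n-1)\coth R\to n-1$. Consequently
\begin{align*}
\M_1(\partial K)-(n-1)|\partial K|&=L\big(\beta_R|\partial F|-(n-1)|F|\big)+o(L)\\
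&=L\int_0^\beta\big(\Psi(\cos\theta)-\Psi(1)\big)\,d\mu+o(L).
\end{align*}
On the other hand, since $\Delta u=(n-1)\coth u$, the divergence theorem gives
\begin{align*}
|\partial K|-(n-1)|K|&=\int_{\partial K}(1-t)+(n-1)\int_K(\coth u-1)\\
&=L\int_0^\beta(1-\cos\theta)\,d\mu+o(L),
\end{align*}
because $t=1$ on the spherical part, and $\int_{B_R}(\coth u-1)=o(|\partial B_R|)$. Letting first $R\to\infty$ and then $\beta\to0$, we see that the ratio of these two quantities converges to $-\Psi'(1)=(n-5)/3$.
\end{proof}

The next result extends the sharp inequality of Ghomi-Spruck \cite[Cor. 4.3]{gs-total} from $n=3$ to all dimensions, and adds a positive term to it. For comparison, the first inequality in \eqref{eq:gs} is the same statement for convex hypersurfaces in $\HH^n$, with $n-2$ in place of $4(n-2)/3$.

\begin{corollary}\label{cor:volume}
Suppose that $M$ has curvature $\leq-1$, and let $\G\subset M$ be an admissible hypersurface bounding a domain $\Omega$. Then
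$$
\M_1(\G)>(n-1)^2|\Omega|+\frac{4(n-2)}{3}\big(|\G|-(n-1)|\Omega|\big)>(n-1)^2|\Omega|.
$$
For each $n\geq3$, neither $(n-1)^2$ nor $4(n-2)/3$ can be increased, even for convex hypersurfaces in $\HH^n$.
\end{corollary}
\begin{proof}
Since $\Psi$ lies above its tangent line at $1$, Theorem \ref{thm:main} and \eqref{eq:Psi} give
\begin{equation}\label{eq:tangent}
\M_1(\G)-(n-1)|\G|>\frac{n-5}{3}\big(|\G|-(n-1)|\Omega|\big).
\end{equation}
Adding $(n-1)(|\G|-(n-1)|\Omega|)$ to both sides yields the first inequality, and the second holds since $\tau<1$. By Lemma \ref{lem:examples}(ii), the constant $(n-5)/3$ in \eqref{eq:tangent} is optimal, and hence so is $4(n-2)/3$. Finally, $\M_1(\partial B_R)/|B_R|\to(n-1)^2$ for balls in $\HH^n$ as $R\to\infty$.
\end{proof}

If the extra term is dropped, then no assumption on the curvatures of $\G$ is required. Indeed, let $u$ be as in the proof of Theorem \ref{thm:main}. Then $\dv_\G V\geq n-2+t^2\geq(n-1)t$, while $\dv_\G V^\top=\dv_\G V-tH$. So \eqref{eq:I} shows that every domain with $\C^{1,1}$ boundary satisfies
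$$
\int_\G|H|\geq\int_\G tH=\int_\G\dv_\G V\geq(n-1)I>(n-1)^2|\Omega|.
$$

We turn to bounds in terms of area alone. Let $c_n$ be the infimum of $\M_1(\G)/|\G|$ over all admissible hypersurfaces in Cartan-Hadamard $n$-manifolds with curvature $\leq-1$. For convex hypersurfaces this ratio was known to exceed $n-2$ in $\HH^n$ \cite{gallego-solanes}, and $\sqrt2$ in dimension $3$ \cite{gs-minkowski,hong-sharp}. The bound $n-1$ was known in $\HH^n$ under stronger convexity assumptions, e.g., when all principal curvatures are at least $1$ \cite[Thm. 6.1]{ge-wang-wu}.

\begin{corollary}\label{cor:area}
We have
$$
c_3=\frac\pi2,\qquad\quad 2.91<c_4<3,\qquad\quad c_n=n-1\quad\text{for}\;\; n\geq5.
$$
The same statements hold if the infimum is taken only over $\C^{1,1}$ convex hypersurfaces in $\HH^n$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, $c_n\geq\min_{[0,1]}\Psi$. We use \eqref{eq:Psi} and the convexity of $\Psi$. If $n=3$, then $\Psi'(0)=0$. So the minimum is $\Psi(0)=\pi/2$, which is approached by the examples in Lemma \ref{lem:examples}(i). If $n\geq5$, then $\Psi'(1)\leq0$. So the minimum is $\Psi(1)=n-1$, which is approached by large spheres in $\HH^n$. If $n=4$, then by \eqref{eq:ode},
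$$
\Psi(\cos1)=\frac2{\sin1}+\cos1=2.9170\ldots,\qquad
\Psi'(\cos1)=1-\frac{2(1-\cot1)}{\sin^21}=-0.0109\ldots,
$$
and so the tangent line of $\Psi$ at $\cos1$ stays above $2.911$ on $[0,1]$. Furthermore the limit in Lemma \ref{lem:examples}(ii) is negative when $n=4$, while the denominator there is positive. Hence $\M_1(\G_j)<3|\G_j|$ for large $j$.
\end{proof}

Every sphere $S\subset\HH^4$ satisfies $\M_1(S)>3|S|$. So the last result gives convex hypersurfaces in $\HH^4$ with less total mean curvature than the sphere of the same area. This cannot be seen from large double disks, as it can in $\HH^3$, since their ratio in $\HH^4$ tends to $\pi$.

Our last application includes the case where the curvature is only nonpositive, and is exact for spheres of every radius. For $a<0$ set $s_a(r):=\sinh(\sqrt{-a}\,r)/\sqrt{-a}$, and let $s_0(r):=r$. Then $k_a:=s_a'/s_a$ gives the principal curvatures of spheres in constant curvature $a$. When $\G$ is a sphere centered at $o$, the inequality below together with area comparison gives the case $r=1$ of \cite[Cor. 4.7]{gs-total}.

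\begin{corollary}\label{cor:balls}
Suppose that $n\geq5$ and $M$ has curvature $\leq a\leq0$. Let $\G\subset M$ be an admissible hypersurface bounding a domain $\Omega$, and $u$ be the distance from a point $o\notin\G$. Then
$$
\M_1(\G)\geq(n-1)\int_\G k_a(u).
$$
Equality holds if and only if $\Omega$ is a ball centered at $o$ which has constant curvature $a$.
\end{corollary}
\begin{proof}
By Hessian comparison, $\kappa_i^u\geq k_a(u)$. So Proposition \ref{prop:truncated} with $c=0$ yields
$$
\M_1(\G)\geq\int_\G\Psi(t_0)\,k_a(u),
$$
where $t_0=\max\{t,0\}$. As $n\geq5$, $\Psi$ is strictly decreasing on $[0,1]$, with $\Psi(1)=n-1$. This proves the inequality, and shows that equality forces $\nu=\nabla u$ on $\G$. Then every component of $\G$ is a sphere centered at $o$ with outward normal $\nabla u$. So $\Omega$ is a ball, of radius $\rho$ say, and equality also forces $\kappa_i^u=k_a(\rho)$ on $\G$. Let $J$ be a normal Jacobi field along a radius of $\Omega$ with $J(0)=0$, and $K$ be the curvature of the plane spanned by $J$ and $\nabla u$. Then
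$$
k_a(\rho)|J(\rho)|^2=\langle J',J\rangle(\rho)=\int_0^\rho\big(|J'|^2-K|J|^2\big)\geq\int_0^\rho\big(|J'|^2-a|J|^2\big).
$$
Among fields with the same end values, the last integral has minimum $k_a(\rho)|J(\rho)|^2$, attained only by $s_a$ times a parallel field. So every $J$ has that form, and the metric of $\Omega$ in polar coordinates is $dr^2+s_a(r)^2g_{\Sph^{n-1}}$. The converse is immediate.
\end{proof}

We close with what remains unproved. The natural goal is the inequality $\M_1(\G)\geq\M_1(S)$ for convex hypersurfaces in curvature $\leq a\leq0$, where $S$ is the sphere of area $|\G|$ in constant curvature $a$. For $a<0$ and $n=3$ this is Santal\'o's conjecture, which the double disk disproves \cite[Note 1.3]{gs-minkowski}. For $a<0$, Corollary \ref{cor:area} shows that it fails for $n=4$ as well, and that for $n\geq5$ it holds to leading order as $|\G|\to\infty$. We have not proved it for $a<0$ and $n\geq5$, or for $a=0$ and $n\geq4$. Nor have we determined the exact value of $c_4$, or treated the higher total mean curvatures.

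\end{document}
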